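\documentclass[centertags,12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title[Elliptic subcovers of small degree]{A curve has few independent elliptic subcovers of small degree}
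\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a curve of any genus over an algebraically closed field of any characteristic. We show that the morphisms of degree at most $d$ from $\cX$ onto elliptic curves span an abelian subvariety of the Jacobian of dimension at most $d^{1+o(1)}$. Castelnuovo's inequality gives $O(d^2)$, and the exponent $1$ is best possible. We also determine the order of magnitude of the minimal norm of the Mordell--Weil lattices of the Suzuki curve $\cS_q$ and the Ree curve $\cR_q$: the least degree of a morphism onto an elliptic curve has the order of the genus, namely $q^{3/2}$ and $q^{5/2}$. Finally, on a non-isotrivial elliptic curve of height at most $D$ over a function field of any genus, the points of height at most $D$ generate a group of rank at most $D^{1+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

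Let $\K$ be an algebraically closed field, and let $\cX$ be a curve over $\K$, by which we mean a smooth, projective and irreducible one. Write $g$ for its genus and $J(\cX)$ for its Jacobian. For an elliptic curve $E$ over $\K$, the morphisms $\cX\to E$ modulo translations form a free abelian group, isomorphic to $\Hom(J(\cX),E)$. With twice the degree as norm, this group is the \emph{Mordell--Weil lattice} $\Lambda(\cX,E)$. Its rank is at most $4g$, with equality when $\cX$ and $E$ are supersingular. For the theory of such lattices and their use in sphere packing, see \cite{El,Gr,SSh}.

In 1990 Gross \cite{Gr} studied the lattices obtained in this way from the Hermitian, Suzuki and Ree curves, on which large finite groups of Lie type act; for later work on the unitary and symplectic group lattices, see \cite{Du,DT}. The Suzuki curve $\cS_q$, where $q=2q_0^2$ and $q_0=2^h\geq2$, is the smooth model of
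$$ y^q+y=x^{q_0}(x^q+x), $$
and has genus $q_0(q-1)$. The Ree curve $\cR_q$, where $q=3q_0^2$ and $q_0=3^h\geq3$, is the smooth model of
$$ y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{q_0}(y^q-y), $$
and has genus $3q_0(q-1)(q+q_0+1)/2$. Both are supersingular. To find how the minimal norms of their lattices grow, one has to estimate the least degree $e(\cX)$ of a non-constant morphism from $\cX$ to an elliptic curve over $\overline\F_q$. A morphism of degree $d$ defined over $\F_q$ satisfies $|\cX(\F_q)|\leq d\,|E(\F_q)|$. This gives lower bounds of order $g^{2/3}$ for $\cS_q$ and $g^{4/5}$ for $\cR_q$. We know of no earlier bound of larger order.

In characteristic zero, strong bounds are available for curves lying on a suitable surface. Extending work of Debarre and Klassen \cite{DK} on plane curves, Smith and Vogt \cite{SV} proved a result which implies $e(\cX)\geq\cX^2/9$ for a smooth ample curve $\cX$ on a smooth complex surface of irregularity zero. For an arbitrary curve $e(\cX)$ can be as small as $2$, and the natural question is how many \emph{independent} morphisms of small degree there can be. Put
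$$ J_{d,\gamma}(\cX)=\sum_f f^*J(\cY)\subseteq J(\cX),\qquad J_d(\cX)=J_{d,1}(\cX), $$
where $f:\cX\to\cY$ ranges over the non-constant morphisms of degree at most $d$, separable or not, to curves of genus at most $\gamma$. The classical tool for questions on subfields is Castelnuovo's inequality; see \cite{Ka} and \cite[Sect.~3.11]{Sti}. Applied to the compositum of the elliptic subfields concerned, it gives $\dim J_d(\cX)=O(d^2)$.

Our results determine the correct exponent in the general question, and the order of magnitude of $e(\cS_q)$ and $e(\cR_q)$. Set
$$ \Phi(D)=D\exp\big(4\sqrt{\log D}\,\big)=D^{1+o(1)}. $$

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, for every curve $\cX$ and all integers $d,\gamma\geq1$,
$$ \dim J_{d,\gamma}(\cX)\leq C\gamma^2\,\Phi\big((2\gamma+1)d\big). $$
\end{theorem}

\begin{theorem}\label{suzuki}
For every Suzuki curve,
$$ \frac{qq_0}{192}<e(\cS_q)\leq\frac{qq_0}{2}. $$
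\end{theorem}

\begin{theorem}\label{ree}
There is an absolute constant $c>0$ such that, for every Ree curve,
$$ c\,q^2q_0\leq e(\cR_q)\leq q^2q_0. $$
\end{theorem}

\begin{corollary}\label{minima}
There is an absolute constant $c'>0$ such that, for every curve $\cX$ and every elliptic curve $E$, among any $r$ linearly independent vectors of $\Lambda(\cX,E)$ there is one of norm at least $c'r\exp(-4\sqrt{\log r}\,)$.
\end{corollary}

In characteristics $2$ and $3$ the supersingular elliptic curve $E$ is unique. Theorems \ref{suzuki} and \ref{ree} therefore say that the minimal norms of $\Lambda(\cS_q,E)$ and $\Lambda(\cR_q,E)$ lie between two constant multiples of the rank. The lower bounds hold in particular for the sublattices of morphisms defined over $\F_q$. We do not determine the exact minima. The Ree curves also show that the exponent $1$ of $d$ in Theorem \ref{general} cannot be lowered; we do not know whether the factor $d^{o(1)}$ can be removed.

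The proofs run as follows. As in \cite{DK,SV}, we control the morphisms from $\cX$ by means of a variety containing $\cX$. Here no such variety is given in advance, and the main work is to construct one. A greedy argument, akin to Ruzsa's covering lemma \cite[Sect.~2.4]{TV}, provides $O(\log D)$ functions in terms of which every function of degree at most $D$ is a quotient of multilinear polynomials. These functions map $\cX$ to an affine space. We keep only the equations of low degree of the image, and take a component $S$ of their zero set. All morphisms of small degree extend to $S$, because the relations defining them have low degree. It remains to bound the genera of certain curves on $S$. This is done with an interpolation property of isolated components, of the kind proved by Chardin and Philippon \cite{CP}, and with a pigeonhole argument on the degrees of successive equations. These degrees are close to the partial degrees used by Walsh \cite{Wa}.

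Section \ref{prelim} collects the algebraic tools. Theorems \ref{general}, \ref{suzuki} and \ref{ree} are proved in Sections \ref{secgeneral}, \ref{secsuzuki} and \ref{secree}. In Section \ref{secpoints} we treat non-isotrivial elliptic curves over function fields, and obtain a bound for the rank of the points of small height which does not involve the genus; see Theorem \ref{points}.

\section{Preliminary results}\label{prelim}

From now on $F=\K(\cX)$. The \emph{degree} $\deg u$ of an element $u$ of a function field of one variable is the degree of its pole divisor $(u)_\infty$; constants have degree $0$. The \emph{length} of a polynomial is the sum of its degrees in the individual variables.

\begin{lemma}\label{count}
Let $u_1,\ldots,u_s\in F$, let $m_1,\ldots,m_s\geq0$, and put $b=\sum_l m_l\deg u_l$. Let $V$ be the $\K$-span of the monomials $u_1^{a_1}\cdots u_s^{a_s}$ with $0\leq a_l\leq m_l$.
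\begin{itemize}
\item[(i)] $\dim V\leq b+1$.
\item[(ii)] A quotient of two elements of $V$ has degree at most $b$.
\item[(iii)] If $V$ spans $F$ over $\K(z)$ for some $z\in F\setminus\K$, then $g\leq b$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $V\subseteq\cL(G)$ with $G=\sum_l\lfloor m_l\rfloor(u_l)_\infty$, which gives (i) and (ii). In (iii), let $n=\deg z$. Then $\dim\cL(G+m(z)_\infty)\geq n(m+1)$ for all $m\geq0$. For large $m$, the Riemann--Roch theorem gives $\deg G+mn+1-g\geq n(m+1)$, so that $g\leq\deg G$.
\end{proof}

Let $V_0\subseteq F$ be a non-zero finite-dimensional $\K$-subspace, and let $D>0$. A sequence $v_1,\ldots,v_\sigma$ of non-zero functions of degree at most $D$ is called \emph{doubling} for $(V_0,D)$ if each sum $V_i=V_{i-1}+v_iV_{i-1}$ is direct. In this case $\dim V_\sigma=2^\sigma\dim V_0$. By Lemma \ref{count}(i), $\dim V_\sigma$ grows at most linearly with $\sigma$. Hence there are doubling sequences which cannot be prolonged; we call them \emph{maximal}.

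\begin{lemma}\label{doubling}
If $v_1,\ldots,v_\sigma$ is a maximal doubling sequence for $(V_0,D)$, then every function of degree at most $D$ is a quotient of two elements of $V_\sigma$.
\end{lemma}

\begin{proof}
This is clear for the zero function. If $u\neq0$ and $\deg u\leq D$, then $V_\sigma\cap uV_\sigma\neq0$ by maximality.
\end{proof}

The next lemma is a weighted, zero-dimensional form of the interpolation theorem of \cite{CP}. We include a proof, based on the Bezoutian of Scheja and Storch \cite{SSt}.

\begin{lemma}\label{bezoutian}
Let $K$ be any field, and give the variables $x_1,\ldots,x_j$ positive real weights. Let $P_1,\ldots,P_j\in K[x_1,\ldots,x_j]$ have weighted degrees with sum at most $\mu$. Let $\fm$ be a maximal ideal which is a minimal prime of $(P_1,\ldots,P_j)$. Then $K[x]/\fm$ is spanned over $K$ by the monomials of weighted degree at most $\mu$.
\end{lemma}

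\begin{proof}
Let $R=K[x]/(P_1,\ldots,P_j)$. Since $\fm$ is an isolated point of ${\rm Spec}\,R$, we have $R=A\times R'$, where $A=R_\fm$ has finite dimension. It is enough to show that the factor $A$ lies in the span, in $R$, of the monomials of weighted degree at most $\mu$. Over $\overline K$, the algebra $A$ splits into the local algebras of finitely many isolated zeros. So we may assume that $K$ is algebraically closed, and that $\fm$ is the ideal of a point $\xi$.

Write
$$ P_i(x)-P_i(y)=\sum_{l=1}^jG_{il}(x,y)(x_l-y_l), $$
where the weighted degree of $G_{il}$ in $x$ does not exceed that of $P_i$, and let $B=\det(G_{il})$. By Cramer's rule, $(x_l-y_l)B=0$ in $R\otimes_KR$. Hence $(a\otimes1)B=(1\otimes a)B$ for every $a\in R$. Regard $A^*=\Hom_K(A,K)$ as the $R$-module of linear forms on $R$ which vanish on $R'$, and define
$$ \theta:A^*\to R,\qquad \theta(\lambda)=({\rm id}\otimes\lambda)(B). $$
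Every $\theta(\lambda)$ is represented by a polynomial of weighted degree at most $\mu$. The map $\theta$ is $R$-linear, so its image lies in $A$.

The socle of $A^*$ is spanned by evaluation at $\xi$, whose image under $\theta$ is $B(x,\xi)$. In the local ring $K[x]_\fm$, both $(P_i)_i$ and $(x_l-\xi_l)_l$ are regular sequences, and $P_i=\sum_lG_{il}(x,\xi)(x_l-\xi_l)$. By the theorem of Northcott and Wiebe \cite[Sect.~2.3]{BH}, the determinant $B(x,\xi)$ of such a transition matrix generates the socle of $A$. In particular it is non-zero in $A$. Thus $\theta$ is injective on the socle of $A^*$, and hence injective. As $\dim A^*=\dim A$, its image is $A$.
\end{proof}

Let $u_1,\ldots,u_s\in F$ be functions which are not all constant. Let $\fp\subseteq\K[z_1,\ldots,z_s]$ be the ideal of relations among them, and let $\cC\subseteq\A^s$ be its zero set, which is irreducible of dimension one. An \emph{ambient variety} is an irreducible closed subset $S$ with $\cC\subseteq S\subseteq\A^s$. For such an $S$ we use the following notation.
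\begin{itemize}
\item $L=\K(S)$, and $\cO\subseteq L$ is the local ring of $S$ at the generic point of $\cC$. The substitution $z_l\mapsto u_l$ defines a homomorphism $\rho:\cO\to F$. An element of $\cO$ is a unit if and only if its image under $\rho$ is non-zero.
\item A \emph{coordinate basis} is a set $I\subseteq\{1,\ldots,s\}$ such that $z_I=(z_i)_{i\in I}$ is a transcendence basis of $L$ over $\K$.
\item Given a coordinate basis $I$ and $i\in I$, let $\K_i$ be the algebraic closure of $\K(z_{I\setminus\{i\}})$ in a fixed algebraic closure $\overline L$ of $L$. The compositum $L_i=L\K_i$ is a function field of one variable over $\K_i$. We call the fields $L_i$ the \emph{slices} of $S$, and write $g_i$ for the genus of $L_i$ and $\deg_i$ for the degree in $L_i$.
\end{itemize}
By the exchange property of transcendence bases, every element of $\overline L\setminus\K$ is transcendental over some $\K_i$. That is,
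\begin{equation}\label{intersection}
\bigcap_{i\in I}\K_i=\K.
\end{equation}

\begin{lemma}\label{slices}
Give $z_1,\ldots,z_s$ positive weights $\omega_1,\ldots,\omega_s$. Suppose that the ambient variety $S$ has codimension $j$, and is a component of the zero set of $j$ polynomials whose weighted degrees have sum at most $\mu$. Let $I$ be any coordinate basis, and let $i\in I$.
\begin{itemize}
\item[(i)] $L$ is spanned over $\K(z_I)$ by the monomials of weighted degree at most $\mu$ in the variables $z_l$, $l\notin I$.
\item[(ii)] For each $l$, either $\deg_iz_l=0$, or $I'=(I\setminus\{i\})\cup\{l\}$ is a coordinate basis and $\deg_iz_l\leq[L:\K(z_{I'})]$.
\item[(iii)] $g_i\leq\sum_{l=1}^s(\mu/\omega_l)\deg_iz_l$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $j$ variables outside $I$. In the polynomial ring in these variables over $K=\K(z_I)$, the ideal of $S$ generates a maximal ideal with residue field $L$. This ideal is a minimal prime of the ideal generated by the $j$ given polynomials. So (i) follows from Lemma \ref{bezoutian}. If $z_l\notin\K_i$, then $I'$ is a coordinate basis and $\deg_iz_l=[L_i:\K_i(z_l)]\leq[L:\K(z_{I'})]$, which is (ii). The monomials in (i) span $L_i$ over $\K_i(z_i)$, and (iii) follows from Lemma \ref{count}(iii) applied to $L_i$.
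\end{proof}

We say that a morphism $f:\cX\to\cY$ \emph{extends to $S$} if the point of $\cY(F)$ defined by $f$ is the image under $\rho$ of a point of $\cY(\cO)$.

\begin{lemma}\label{extend}
Let $f:\cX\to\cY$ be non-constant of degree at most $d$, with $1\leq g(\cY)\leq\gamma$. There are $x,y\in F$ of degree at most $(2\gamma+1)d$ and a polynomial $P$ over $\K$ of length at most $4\gamma+1$, with $P(x,y)=0$, such that the following holds. If $\tilde x,\tilde y\in\cO$ satisfy $\rho(\tilde x)=x$, $\rho(\tilde y)=y$ and $P(\tilde x,\tilde y)=0$, then $f$ extends to $S$.
\end{lemma}

\begin{proof}
Regard $\K(\cY)$ as a subfield of $F$. Choose $x,y\in\K(\cY)$ with a single pole, at the same point of $\cY$, of orders $2g(\cY)$ and $2g(\cY)+1$. These orders are coprime, so $\K(\cY)=\K(x,y)$, and the irreducible relation $P$ between $x$ and $y$ has length $4g(\cY)+1$. Given $\tilde x$ and $\tilde y$, we obtain a homomorphism $\K[x,y]\to\cO$ whose composite with $\rho$ is the inclusion in $F$. It sends non-zero elements to units, so it extends to $\K(\cY)$.
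\end{proof}

\begin{lemma}\label{albanese}
If the morphisms $f_\nu:\cX\to\cY_\nu$ all extend to $S$, then, for every coordinate basis $I$,
$$ \dim\sum_\nu f_\nu^*J(\cY_\nu)\leq\sum_{i\in I}g_i. $$
\end{lemma}

\begin{proof}
We may assume that the family is finite. Let $T=\prod_\nu J(\cY_\nu)$, and let $\varphi:\cX\to T$ be given by the $f_\nu$ followed by Abel--Jacobi maps. The induced homomorphism $\varphi_*:J(\cX)\to T$ is dual to $\sum_\nu f_\nu^*$. Thus the dimension to be bounded is that of $\varphi_*J(\cX)$. By assumption, $\varphi\in T(F)$ is the image of a point $\tilde\varphi\in T(\cO)\subseteq T(L)$.

Let $\Gamma_i$ be the curve over $\K_i$ with function field $L_i$. The point $\tilde\varphi$ defines a morphism $\Gamma_i\to T_{\K_i}$. Its image lies in a translate, by a $\K_i$-point, of an abelian subvariety of dimension at most $g_i$. By Chow's theorem \cite[Sect.~3]{Co}, every abelian subvariety of $T_{\K_i}$ is defined over $\K$. So this one comes from an abelian subvariety $T_i\subseteq T$.

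Let $T'=\sum_{i\in I}T_i$, and let $\pi:T\to T/T'$ be the projection. The point $\pi(\tilde\varphi)\in(T/T')(\overline L)$ is rational over each $\K_i$, and hence over $\K$ by \eqref{intersection}. Applying $\rho$, we find that $\pi\circ\varphi$ is constant. Therefore $\varphi_*J(\cX)\subseteq T'$, and $\dim T'\leq\sum_ig_i$.
\end{proof}

The upper bounds in Theorems \ref{suzuki} and \ref{ree} come from known quotients of the curves of van der Geer and van der Vlugt.

\begin{theorem}\label{GVcurves}
{\rm(\cite{GV}; see also \cite{BHM} for odd characteristic.)}
Let $\K$ have characteristic $p\in\{2,3\}$, and let $R\in\K[x]$ be an additive polynomial of degree $p^a$, $a\geq1$. The curve $\eta^p-\eta=xR(x)$ has an elliptic quotient by a group of automorphisms of order $2^{a-1}$ if $p=2$, and of order $3^a$ if $p=3$.
\end{theorem}

\section{Proof of Theorem \ref{general}}\label{secgeneral}

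We construct a single ambient variety, with slices of small genus, to which all functions of degree at most $D$ can be lifted together with their short relations.

\begin{proposition}\label{model}
There is an absolute constant $C_0$ with the following property. Let $D\geq2$ and $t\geq1$ be integers, and suppose that $F$ contains a non-constant function of degree at most $D$. Then there are functions $u_1,\ldots,u_s$, an ambient variety $S$ for them, and, for every $u\in F$ of degree at most $D$, an element $\tilde u\in\cO$ with $\rho(\tilde u)=u$, such that:
\begin{itemize}
\item[(i)] every polynomial relation over $\K$ of length at most $t$ among functions of degree at most $D$ also holds among their lifts;
\item[(ii)] for every coordinate basis $I$, the sum $\sum_{i\in I}g_i$ and all the degrees $\deg_i\tilde u$ are at most $C_0t^2\Phi(D)$.
\end{itemize}
\end{proposition}

\begin{proof}
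{\bf The lifts.} Let $u_1,\ldots,u_s$ be a maximal doubling sequence for $(\K,D)$. Then $s\geq1$ and $u_1$ is non-constant. Lemma \ref{count}(i) gives $2^s\leq sD+1$, whence $s\leq2\log_2D+2$. By Lemma \ref{doubling}, for every $u$ of degree at most $D$ we can choose polynomials $a_u,b_u\in\K[z_1,\ldots,z_s]$, of degree at most one in each variable, such that $b_u\notin\fp$ and $u$ is the value of $a_u/b_u$ at $(u_1,\ldots,u_s)$. For any ambient variety, put $\tilde u=a_u/b_u\in\cO$.

After clearing denominators, a relation of length at most $t$ among functions of degree at most $D$ becomes an element of $\fp$ of total degree at most $ts$. Thus (i) holds as soon as all the elements of $\fp$ of degree at most $ts$ vanish on $S$.

{\bf A sequence of ambient varieties.} Choose $P_1,\ldots,P_{s-1}\in\fp$ successively. Let $P_j$ have the least possible total degree $\delta_j$ among the elements of $\fp$ which do not vanish identically on any component of $\{P_1=\cdots=P_{j-1}=0\}$ containing $\cC$. By induction, these components have codimension $j-1$. They are therefore larger than $\cC$, and $P_j$ exists by prime avoidance. Put $\delta_s=\infty$.

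A vector space over $\K$ is not a finite union of proper subspaces. By the minimality of $\delta_{j+1}$, for each $0\leq j\leq s-1$ there is then a component $S_j\supseteq\cC$ of $\{P_1=\cdots=P_j=0\}$ on which all the elements of $\fp$ of degree less than $\delta_{j+1}$ vanish. It has codimension $j$, and $S_{s-1}=\cC$.

Let $H_j(m)$ be the dimension of the space of functions on $S_j$ given by polynomials of degree at most $m$. If $m<\delta_{j+1}$, this space is mapped injectively to $F$. By Lemma \ref{count}(i),
\begin{equation}\label{hilbert}
H_j(m)\leq msD+1\qquad\text{for }m<\delta_{j+1}.
\end{equation}

{\bf The choice of $S$.} Let $\kappa=\big\lceil\sqrt{\log_2(s^2D)}\,\big\rceil\geq1$ and $m=2^\kappa s$. We claim that
\begin{equation}\label{smalldelta}
\delta_l\leq m\qquad\text{for }1\leq l\leq s-\kappa.
\end{equation}
Indeed, for such an $l$ we have $s\geq\dim S_{l-1}\geq\kappa+1$. Counting monomials in $\kappa+1$ algebraically independent coordinates, we get
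$$ H_{l-1}(m)\geq\binom{m+\kappa+1}{\kappa+1}\geq(1+2^\kappa)^{\kappa+1}>2^{\kappa^2+\kappa}+1\geq msD+1. $$
By \eqref{hilbert}, this forces $\delta_l\leq m$.

Put $\mu_l=ts+\delta_1+\cdots+\delta_l$. Let $j$ be the least index in $\{0,\ldots,s-1\}$ with $\delta_{j+1}>\mu_j$, and set $S=S_j$ and $\mu=\mu_j$. Since $\delta_{j+1}>ts$, assertion (i) holds.

By the choice of $j$, we have $\mu_{l+1}\leq2\mu_l$ for $l<j$. Let $j_0=\min\{j,\max\{0,s-\kappa\}\}$, so that $j-j_0\leq\kappa-1$. By \eqref{smalldelta}, $\mu_{j_0}\leq ts+sm\leq2^{\kappa+1}ts^2$. Hence
\begin{equation}\label{mubound}
\mu\leq4^\kappa ts^2.
\end{equation}

{\bf The slices.} We apply Lemma \ref{slices} with all weights equal to $1$. Since $\mu<\delta_{j+1}$, part (i) of that lemma and \eqref{hilbert} give
$$ [L:\K(z_I)]\leq H_j(\mu)\leq2\mu sD $$
for every coordinate basis $I$. Parts (ii) and (iii) then give $\deg_iz_l\leq2\mu sD$ and $g_i\leq2\mu^2s^2D$. By Lemma \ref{count}(ii), $\deg_i\tilde u\leq2\mu s^2D$. Since $|I|\leq s$, it follows from \eqref{mubound} that all the quantities in (ii) are at most
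$$ 2\mu^2s^3D\leq2t^2s^7\,16^\kappa D. $$
Finally, $s=O(\log D)$ and $\kappa\leq\sqrt{\log_2D}+O(1)$. As $4\sqrt{\log2}<4$, we have $s^716^\kappa=O(\exp(4\sqrt{\log D}\,))$, and (ii) follows.
\end{proof}

To prove Theorem \ref{general}, we may assume that $J_{d,\gamma}(\cX)\neq0$. Apply Proposition \ref{model} with $D=(2\gamma+1)d$ and $t=4\gamma+1$. By Lemma \ref{extend}, every non-constant morphism of degree at most $d$ to a curve of genus between $1$ and $\gamma$ extends to $S$. By Lemma \ref{albanese},
$$ \dim J_{d,\gamma}(\cX)\leq C_0(4\gamma+1)^2\,\Phi\big((2\gamma+1)d\big). $$
Theorem \ref{general} is proved.

\begin{proof}[Proof of Corollary \ref{minima}]
Let $f_1,\ldots,f_r$ be independent in $\Lambda(\cX,E)$, and let $d$ be their largest degree. The $f_i^*$ are independent in $\Hom(E,J_d(\cX))$, which has rank at most $4\dim J_d(\cX)$. Hence $r\leq4C\Phi(3d)$. Either $d\geq r$, or $r\leq12Cd\exp(4\sqrt{\log3r}\,)$, and the claim follows in both cases.
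\end{proof}

\section{Proof of Theorem \ref{suzuki}}\label{secsuzuki}

Let $\K=\overline\F_2$ and $F=\K(\cS_q)=\K(x,y)$. In this case the affine space $\A^3$ serves as ambient variety. Put
$$ z=x^{2q_0+1}+y^{2q_0},\qquad w=xy^{2q_0}+z^{2q_0}. $$
The equation of $\cS_q$ gives $z^{2q_0}=y^2+x^{2q_0+2}$, so that $w=y^2+xz$. By Hansen and Stichtenoth \cite{HS}, the functions $x,y,z,w$ have a single pole $P_\infty$, of orders
$$ q,\qquad q+q_0,\qquad q+2q_0,\qquad q+2q_0+1, $$
and these four numbers generate the Weierstrass semigroup at $P_\infty$.

Let $H=(q+2q_0+1)P_\infty$. In the polynomial ring $\K[X,Y,Z]$ put $W=Y^2+XZ$, and let $U_m$ be the span of the monomials of degree at most $m$ in $X,Y,Z,W$. The spaces $\cL(mH)$ were studied by Ballico and Ravagnani \cite{BR}; we prove the part that we need.

\begin{lemma}\label{RR}
For $0\leq m<q_0$, evaluation at $(x,y,z)$ is an isomorphism $U_m\to\cL(mH)$, and $\dim U_m=(m+1)(m+2)(2m+3)/6$.
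\end{lemma}

\begin{proof}
As $Y^2=W+XZ$, the space $U_m$ is spanned by the monomials $X^aY^bZ^cW^e$ with $b\in\{0,1\}$ and $a+b+c+e\leq m$. There are $\binom{m+3}3+\binom{m+2}3$ of them, which is the stated number. The image of such a monomial has pole order
$$ (a+b+c+e)q+(b+2c+2e)q_0+e. $$
Since $e<q_0$ and $b+2c+2e<2q_0=q/q_0$, this number determines $(a,b,c,e)$. So the images are linearly independent.

On the other hand, $m(q+2q_0+1)<(m+1)q$. Hence a non-gap at $P_\infty$ which does not exceed $\deg(mH)$ is a sum of at most $m$ of the four generators, and is the pole order of the image of an element of $U_m$. This gives surjectivity.
\end{proof}

{\bf The lower bound.} Let $m=q_0/2-1$, so that $\dim U_m=q_0(q_0+1)(q_0+2)/24$. Suppose that $f:\cS_q\to E$ is a non-constant morphism of degree $d$ to an elliptic curve, with $4d<\dim U_m$. Let $O$ be the origin of $E$, and let $\xi,\eta\in F$ be the pull-backs of Weierstrass coordinates:
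$$ \eta^2+a_1\xi\eta+a_3\eta=\xi^3+a_2\xi^2+a_4\xi+a_6,\qquad a_i\in\K. $$
The divisor $4f^*O$ has degree $4d<\dim\cL(mH)$, so there is a non-zero $v\in\cL(mH-4f^*O)$. The functions $v,v\xi,v\eta,v\xi^2$ lie in $\cL(mH)$. Let $G_0,G_1,G_2,G_3\in U_m$ correspond to them. Evaluation is injective on $U_{2m}$, because $2m<q_0$. Therefore the identities
\begin{gather*}
G_1^2=G_0G_3,\\
G_2^2+a_1G_1G_2+a_3G_0G_2=G_1G_3+a_2G_0G_3+a_4G_0G_1+a_6G_0^2
\end{gather*}
hold in $\K[X,Y,Z]$. Thus $(G_1/G_0,G_2/G_0)$ is a rational map from $\A^3$ to $E$. It is non-constant, since $\xi$ is. This is impossible by L\"uroth's theorem. Hence
$$ e(\cS_q)\geq\frac{q_0(q_0+1)(q_0+2)}{96}>\frac{qq_0}{192}. $$

{\bf The upper bound.} The function $y'=y+y^2+y^4+\cdots+y^{q/2}$ satisfies
$$ y'^2+y'=(x^{2q_0+1})^{q_0}+x^{q_0+1}, $$
and $[F:\K(x,y')]=q/2$. After adding a polynomial in $x$ to $y'$, the right-hand side becomes $x(x^{2q_0}+x^{q_0})$. By Theorem \ref{GVcurves}, $\K(x,y')$ has an elliptic subfield of index $q_0$. So $e(\cS_q)\leq qq_0/2$, and Theorem \ref{suzuki} is proved.

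\section{Proof of Theorem \ref{ree}}\label{secree}

For the Ree curve we do not use a description of Riemann--Roch spaces such as Lemma \ref{RR}. The following proposition needs only a supply of independent monomials, and the doubling argument provides the functions which are missing.

\begin{proposition}\label{box}
Let $k\geq2$ be an integer and let $A\geq1$. There are positive constants $c_1,C_1$, depending only on $k$ and $A$, with the following property. Suppose that $F=\K(w_1,\ldots,w_k)$ and that, for some integer $N\geq1$:
\begin{itemize}
\item[(i)] $\deg w_l\leq AN^{k-1}$ for every $l$;
\item[(ii)] the monomials $w_1^{a_1}\cdots w_k^{a_k}$ with $0\leq a_l<N$ are linearly independent;
\item[(iii)] $g\geq N^k/A$.
\end{itemize}
Then $\dim J_d(\cX)\leq C_1N^{k-1}$ for every positive integer $d\leq c_1N^k$.
\end{proposition}

\begin{proof}
For $0<\varepsilon<1/2$, put $M=\lceil2kA\varepsilon^{1-k}\rceil$, so that $8\leq M\leq3kA\varepsilon^{1-k}$. Fix $\varepsilon$, depending only on $k$ and $A$, so small that
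\begin{equation}\label{epsilon}
10\cdot2^kkA\,(k+\log_2M)^3\,\varepsilon<1/A.
\end{equation}
Let $c_1=\varepsilon^k/6$ and $1\leq d\leq c_1N^k$. Then $\varepsilon N>1$. Put $n=\lceil\varepsilon N\rceil$ and $D=n^k/2$. We have
$$ \varepsilon N\leq n\leq2\varepsilon N\leq N,\qquad 3d\leq D,\qquad knAN^{k-1}\leq MD. $$

{\bf The ambient variety.} Let $V_0$ be the span of the monomials in $w_1,\ldots,w_k$ with all exponents less than $n$. By (ii), $\dim V_0=n^k$. Let $v_1,\ldots,v_\sigma$ be a maximal doubling sequence for $(V_0,D)$. By Lemma \ref{count}(i), $2^\sigma n^k\leq1+MD+\sigma D$, so that $2^\sigma\leq1+(M+\sigma)/2$. Since $\sigma\leq2^{\sigma-1}$ and $M\geq8$, this gives $2^\sigma\leq M$. Put
$$ s=k+\sigma\leq k+\log_2M,\qquad (u_1,\ldots,u_s)=(w_1,\ldots,w_k,v_1,\ldots,v_\sigma). $$

Let $\fa$ be the vector space of the elements of $\fp$ which have degree at most $5n$ in each of $z_1,\ldots,z_k$ and at most $M$ in each of $z_{k+1},\ldots,z_s$. Let $S$ be a component of the zero set of $\fa$ containing $\cC$, and let $j$ be its codimension. Then $S$ is also a component of the zero set of $j$ general elements of $\fa$. Give $z_1,\ldots,z_k$ weight $1$, and the other variables weight $n/M$. Every element of $\fa$ has weighted degree at most $5sn$. So Lemma \ref{slices} applies with
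$$ \mu=5s^2n. $$

By Lemma \ref{doubling}, each function of degree at most $3d$ is the value of a quotient of two polynomials of degree less than $n$ in each of $z_1,\ldots,z_k$ and at most one in each of the other variables. This quotient is a lift of the function to $\cO$. After clearing denominators, a relation of length at most $5$ among such functions becomes an element of $\fa$, so it holds among the lifts. By Lemma \ref{extend}, every non-constant morphism of degree at most $d$ to an elliptic curve extends to $S$. By Lemma \ref{albanese},
\begin{equation}\label{Jd}
\dim J_d(\cX)\leq\sum_{i\in I}g_i
\end{equation}
for every coordinate basis $I$.

{\bf There is a coordinate basis $I\subseteq\{1,\ldots,k\}$.} Fix $1\leq l\leq\sigma$. The $(M+1)n^k$ products of a monomial of $V_0$ with one of $1,v_l,\ldots,v_l^M$ span a space of dimension at most $1+2MD=1+Mn^k$. As $n^k>1$, they are linearly dependent. This gives a non-zero element of $\fa$ involving only $z_1,\ldots,z_k$ and $z_{k+l}$. As a polynomial in $z_{k+l}$, it has coefficients of degree less than $n$ in each variable. By (ii), the non-zero coefficients do not vanish identically on $\cC$, and hence not on $S$. Therefore $z_{k+l}\in L$ is algebraic over the subfield $\K(z_1,\ldots,z_k)$ of $L$. The claim follows, and we fix such an $I$.

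{\bf Case $\dim S=1$.} Here $S=\cC$ and $\rho$ identifies $L$ with $F$, which is the only slice. We have
$$ \frac{MD}{n}=\frac{Mn^{k-1}}2\leq2^kkAN^{k-1}. $$
Lemma \ref{slices}(iii) gives
$$ g\leq k\mu AN^{k-1}+\sigma\mu\,\frac{MD}{n}\leq2^kkA\,s\mu N^{k-1}\leq10\cdot2^kkA\,s^3\varepsilon N^k. $$
By \eqref{epsilon}, this contradicts (iii). So this case does not occur.

{\bf Case $\dim S\geq2$.} The implied constants below depend only on $k$ and $A$. We have $s=O(1)$; moreover, $\mu/\omega_l=O(n)$ for $l\leq k$, and $\mu/\omega_l=O(1)$ for $l>k$. Let $I'$ be a coordinate basis which omits exactly $a$ of the indices $1,\ldots,k$. Counting the monomials in Lemma \ref{slices}(i), we find $[L:\K(z_{I'})]=O(n^a)$.

Let $i\in I$. Since $|I|\geq2$ and $I\subseteq\{1,\ldots,k\}$, a coordinate basis $I'=(I\setminus\{i\})\cup\{l\}$ has $a\leq k-2$ if $l\leq k$, and $a\leq k-1$ if $l>k$. By Lemma \ref{slices}(ii),
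$$ \deg_iz_l=O(n^{k-2})\quad(l\leq k),\qquad \deg_iz_l=O(n^{k-1})\quad(l>k). $$
By Lemma \ref{slices}(iii), $g_i=O(n^{k-1})$. The proposition now follows from \eqref{Jd}.
\end{proof}

Let $\K=\overline\F_3$ and $F=\K(\cR_q)$. Two known properties of $\cR_q$ are needed.
\begin{itemize}
\item[(R1)] At the point $P_\infty$ lying over $x=\infty$, the following numbers are non-gaps:
\begin{gather*}
\nu_1=q^2,\qquad \nu_2=q^2+3qq_0,\qquad \nu_3=q^2+3qq_0+q,\\
\nu_4=q^2+3qq_0+2q+3q_0,\qquad \nu_5=q^2+3qq_0+2q+3q_0+1.
\end{gather*}
They are the pole orders of the functions denoted by $x,w_1,w_2,w_6,w_8$ in \cite{Pe,ED}.
\item[(R2)] For a prime $\ell\neq3$, the representation of the Ree group $^2G_2(q)=\aut(\cR_q)$ on $H^1(\cR_q,\overline{\mathbb Q}_\ell)$ is the sum of four irreducible representations, two of dimension $q_0(q^2-1)$ and two of dimension $q_0(q-1)(q+3q_0+1)/2$. These are the eigenspaces of Frobenius on a Deligne--Lusztig curve; see \cite[Thm.~6.1]{Lu} and \cite{Ha,HP}.
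\end{itemize}

{\bf The lower bound.} For $1\leq l\leq5$, let now $w_l$ denote a function with pole divisor $\nu_lP_\infty$. Since $\nu_4$ and $\nu_5$ are coprime, $F=\K(w_1,\ldots,w_5)$. Let $N=\lceil q_0/4\rceil$. The monomial $w_1^{a_1}\cdots w_5^{a_5}$ has pole order
\begin{multline*}
(a_1+a_2+a_3+a_4+a_5)\,q^2+(a_2+a_3+a_4+a_5)\,3qq_0\\
+(a_3+2a_4+2a_5)\,q+(a_4+a_5)\,3q_0+a_5.
\end{multline*}
The successive ratios of $1,3q_0,q,3qq_0,q^2$ are $3q_0,q_0,3q_0,q_0$. If $0\leq a_l<N$ for all $l$, then $a_l<q_0/4$, and
\begin{gather*}
a_5<3q_0,\qquad a_4+a_5<q_0,\\
a_3+2a_4+2a_5<3q_0,\qquad a_2+a_3+a_4+a_5<q_0.
\end{gather*}
So the pole order determines its five coefficients, and hence the $a_l$. Thus condition (ii) of Proposition \ref{box} holds with $k=5$. The $\nu_l$ have order $q_0^4$ and the genus has order $q_0^5$, so conditions (i) and (iii) hold with an absolute constant $A$.

Suppose that $d=e(\cR_q)\leq c_1N^5$. Then $J_d(\cR_q)$ is non-zero, and it is stable under $\aut(\cR_q)$ by its definition. Its $\ell$-adic Tate module is therefore a non-zero subrepresentation of that of $J(\cR_q)$. By (R2) and Proposition \ref{box},
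$$ q_0^5\leq\frac{q_0(q-1)(q+3q_0+1)}2\leq2\dim J_d(\cR_q)\leq2C_1N^4\leq2C_1q_0^4. $$
Hence, for $q_0>2C_1$,
$$ e(\cR_q)>c_1N^5\geq\frac{c_1}{9\cdot4^5}\,q^2q_0. $$
Only finitely many values of $q$ remain, and they are covered by decreasing the constant.

{\bf The upper bound.} The function $y'=y+y^3+y^9+\cdots+y^{q/3}$ satisfies
$$ y'^3-y'=(x^{3q_0+1})^{q_0}-x^{q_0+1}, $$
and $[F:\K(x,y')]=q^2/3$. After adding a polynomial in $x$ to $y'$, the right-hand side becomes $x(x^{3q_0}-x^{q_0})$. By Theorem \ref{GVcurves}, $\K(x,y')$ has an elliptic subfield of index $3q_0$. So $e(\cR_q)\leq q^2q_0$, and Theorem \ref{ree} is proved.

For $d=q^2q_0$, the upper bound and (R2) give $\dim J_d(\cR_q)\geq d/4$. This shows that the exponent of $d$ in Theorem \ref{general} is best possible.

\section{Points of small height on non-isotrivial elliptic curves}\label{secpoints}

Let $E$ be an elliptic curve over $F$ with $j(E)\notin\K$, and let $\Delta_{\min}$ be its minimal discriminant divisor. The Shioda--Tate formula, together with the bound for the Picard number by the second Betti number, gives in every characteristic
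\begin{equation}\label{ST}
{\rm rank}\,E(F)\leq4g-4+\deg\Delta_{\min};
\end{equation}
see \cite[Chapts.~5 and 6]{SSh}. For the points of small height, Proposition \ref{model} removes the dependence on $g$.

\begin{theorem}\label{points}
There is an absolute constant $C'$ with the following property. Let $D\geq2$ be an integer, and let
$$ E:\ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 $$
be an elliptic curve over $F$ with $j(E)\notin\K$ and $\deg a_\nu\leq D$ for all $\nu$. Then the points $(x,y)\in E(F)$ with $\deg x,\deg y\leq D$ generate a subgroup of rank at most $C'\Phi(D)$.
\end{theorem}

\begin{proof}
As a polynomial in $x$, $y$ and the five coefficients, the Weierstrass equation has length $10$. Apply Proposition \ref{model} with $t=10$, and put $B=100C_0\Phi(D)$. The Weierstrass equation with coefficients $\tilde a_\nu$ has a discriminant whose image under $\rho$ is non-zero. So it defines an elliptic curve $\tilde E$ over the ring $\cO$, and $\rho$ induces a group homomorphism $\tilde E(\cO)\to E(F)$. Each point $(x,y)$ in the statement is the image of $(\tilde x,\tilde y)\in\tilde E(\cO)$. It is therefore enough to bound the rank of $\tilde E(\cO)$.

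Fix a coordinate basis $I$. Since $\rho(j(\tilde E))=j(E)$, we have $j(\tilde E)\notin\K$. By \eqref{intersection}, $j(\tilde E)\notin\K_i$ for some $i\in I$. Let $G$ be the sum of the pole divisors of the $\tilde a_\nu$ in $L_i$, so that $\deg G\leq5B$. As $\tilde a_\nu\in\cL(\nu G)$, the curve $\tilde E$ has an integral Weierstrass model over the curve of $L_i$ whose discriminant divisor has degree $12\deg G$. Hence its minimal discriminant has degree at most $60B$. The group $\tilde E(\cO)$ embeds in $\tilde E(L_i)$, which by \eqref{ST} has rank at most $4g_i+60B\leq64B$.
\end{proof}

Here too the exponent $1$ is best possible. In odd characteristic $p$, let $D=p^a+1$. Ulmer \cite{Ul} showed that, on the curve $y^2=x(x+1)(x+u^D)$ over $\K(u)$, the points $(\zeta u,\,\zeta u(\zeta u+1)^{D/2})$ with $\zeta^D=1$ generate a subgroup of rank $D-2$.

\end{document}
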